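# Quillen moment maps on the whole space of almost complex structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eum showed that the coefficients $\mu_j$ of the variation of the Quillen metric are moment maps for closed, possibly degenerate, 2-forms on smooth families of integrable complex structures. We extend this determinant-line picture, exactly at every level $k$, to all compatible almost complex structures on any prequantized closed symplectic manifold. After one explicit correction, which vanishes on the integrable locus, the 2-form is symplectic wherever $|\mathrm{Riem}|<k/C_n$. This range is optimal up to the constant. We also prove that the other half of Eum's theorem, that the moment map is the variation of a norm, cannot be extended. Finally, in an extremal Kähler class and for large $k$, we determine exactly when the Quillen functional has a critical point.

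## 1. Introduction

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. Let $L$ be a Hermitian line bundle with a unitary connection of curvature $-i\omega$. Let $\mathcal G$ be its automorphism group, whose Lie algebra is $C^\infty(M)$. Write $\omega^{[m]}=\omega^m/m!$, which is zero for $m<0$. Functions are integrated and paired using $\omega^{[n]}$.

Let $\mathcal J$ be the space of compatible almost complex structures and $\mathcal J_{int}$ its integrable locus. For $J\in\mathcal J$, let $g=\omega(\cdot,J\cdot)$, with Levi-Civita connection $\nabla$ and curvature $R$. Put
$$\kappa(J)=\sup_M|R|.$$
We identify a tangent vector $\dot J$ with $h=g^{-1}\dot g=-J\dot J$, a symmetric endomorphism anticommuting with $J$. The complex structure of $\mathcal J$ is $h\mapsto Jh$.

A function $f$, with $df=\iota_{X_f}\omega$, generates the vector field $\hat f$ on $\mathcal J$ given by $\dot J=-\mathcal L_{X_f}J$. A *moment map* for a closed invariant 2-form $\Omega$ is an equivariant map $\mu:\mathcal J\to C^\infty(M)$ with $d\langle\mu,f\rangle=\iota_{\hat f}\Omega$.

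### Previous results

Fujiki [Fj] and Donaldson [Do1] showed that scalar curvature is a moment map. For integrable $J$, Eum [E1, Theorem A] writes the variation of the Quillen metric on $\det H^\bullet(M,L^k)^{-1}$ under a change of Kähler potential as
$$(2\pi)^n\,\delta\log\|\cdot\|^2=\sum_{j=0}^{n+1}k^{n+1-j}\langle\mu_j,\delta\varphi\rangle. \tag{1}$$
Eum proves that $\mu_j$ is a moment map for $\Omega_j=\int_M\mathrm{Td}_j\wedge\omega^{[n+1-j]}$ on finite-dimensional complex submanifolds of $\mathcal J_{int}$. The proof uses integrability, and positivity is left open there and in [E2].

The strongest related results I know are the following.

* Dervan and Hallam [DH] obtain such moment maps on all of $\mathcal J$ by equivariant Chern–Weil theory, without determinant lines. They do not require their 2-forms to be nondegenerate, and they anticipate a positivity theory.
* Foth and Uribe [FU] compute the large-$k$ asymptotics of the curvature of the $L^2$ connection. Freed [Fr] computes the moment map of an equivariant determinant line in general.
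* Positivity in the integrable setting, and existence of solutions, are known for two other perturbations of scalar curvature: the total Chern form (Futaki [Fu2]) and central charges built from $c_1$ (Dervan [De]). Neither covers the Todd class when $n\ge2$.

### New results

Let $\lambda^{(k)}\to\mathcal J$ be the determinant line bundle of the spin$^c$ Dirac operators twisted by $L^k$. It carries the Quillen metric and the Bismut–Freed connection $\nabla^\lambda$.

**Theorem 1 (extension).** On all of $\mathcal J$ there are closed invariant 2-forms $\Omega_j$ with moment maps $\mu_j$, for $0\le j\le n+1$, given by the local formulas (8) and (9). They restrict to Eum's on $\mathcal J_{int}$. Put $\Omega^{(k)}=\sum k^{n+1-j}\Omega_j$ and $\mu^{(k)}=\sum k^{n+1-j}\mu_j$. Then, for every integer $k$,
$$(\nabla^\lambda)^2=i(2\pi)^{-n}\Omega^{(k)},\qquad \mathcal L_f-\nabla^\lambda_{\hat f}=i(2\pi)^{-n}\langle\mu^{(k)},f\rangle .$$

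For an invariant real 1-form $\beta$, the connection $\nabla^\lambda+i(2\pi)^{-n}\beta$ has 2-form $\Omega^{(k)}+d\beta$ and moment map $\langle\mu^{(k)},f\rangle-\beta(\hat f)$. Let $\widetilde\Omega^{(k)}$ and $\widetilde\mu^{(k)}$ correspond to
$$\beta=-\tfrac16k^{n-1}d^cE,\qquad E(J)=\tfrac18\int_M|\nabla J|^2,$$
where $dd^c=i\partial\bar\partial$ on $\mathcal J$.

**Theorem 2 (nondegeneracy).** There is $C_n\ge1$, depending only on $n$, with the following property. If $k>C_n\kappa(J)$, then for every $h\in T_J\mathcal J$,
$$-\widetilde\Omega^{(k)}(h,Jh)=(1+\vartheta)\Big(\frac{k^n}{8}\|h\|_{L^2}^2+\frac{k^{n-1}}{48}\|\nabla h\|_{L^2}^2\Big),\qquad|\vartheta|\le\sqrt{C_n\kappa(J)/k}.$$

Hence $-\widetilde\Omega^{(k)}$ is a (weakly) symplectic form taming the complex structure on $\mathcal U_k=\{C_n\kappa<k\}$. These invariant open sets exhaust $\mathcal J$.

At integrable $J$ we have $\widetilde\mu^{(k)}=\mu^{(k)}$, and $\widetilde\Omega^{(k)}=\Omega^{(k)}$ on the Zariski tangent space of $\mathcal J_{int}$. In particular, Eum's form $-\sum k^{n+1-j}\Omega_j$ is Kähler on $\mathcal J_{int}\cap\mathcal U_k$.

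Section 4 also shows that positivity requires both the correction (when $n\geq 2$) and a threshold linear in $\kappa$.

Now consider the variational statement (1). Suppose the action on some Hermitian line bundle over $\mathcal J$ extends to the complexified Lie algebra, with $if$ covering $J\hat f$. Suppose also that $\langle\mu,f\rangle$ is a fixed multiple of the derivative of the log-norm along $if$. The bracket $[if,if']=-[f,f']$ preserves the norm, so
$$d\langle\mu,f'\rangle(J\hat f)=d\langle\mu,f\rangle(J\hat f')\quad\text{for all }f,f'. \tag{2}$$
For the Hermitian scalar curvature, (2) holds on all of $\mathcal J$, because $\Omega_1$ has type $(1,1)$. This breaks down at the next order.

**Theorem 3 (integrability is necessary).**

(a) $\Omega_2$ has type $(1,1)$ at $J$ if and only if $J$ is integrable.

(b) If $n\ge2$ and $k\ne0$, then (2) fails for $\mu^{(k)}$ and $\widetilde\mu^{(k)}$ on an open dense subset of $\mathcal J$.

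(c) No natural local counterterm $\beta$, as defined in Section 5, changes the $(0,2)$-part of $\Omega_2$. After any such modification, (a) still holds, and (b) holds for all but finitely many $k$.

Finally, fix an integrable $J$ and put $\omega_\varphi=\omega+i\partial\bar\partial\varphi$. Let $\mathcal Q_k$ be $-(2\pi)^n\log(\|\cdot\|_\varphi^2/\|\cdot\|_0^2)$, normalized by a multiple of the Monge–Ampère energy so that
$$d\mathcal Q_k(\dot\varphi)=-\int_M\dot\varphi\,\big(\mu^{(k)}(\omega_\varphi)-\bar\mu^{(k)}\big)\,\omega_\varphi^{[n]}.$$
Bars on functions denote averages, and $S$ denotes the Kähler scalar curvature.

**Theorem 4 (critical metrics).**

(a) Suppose $\omega$ is extremal. There is $k_0$ such that, for each $k\ge k_0$, $\mathcal Q_k$ has a critical point if and only if
$$\operatorname{tr}\big(\mathcal L_f\mid H^0(M,L^k)\big)=0$$
for every Killing potential $f$ of mean zero. In that case it has a critical point $\varphi_k$ that is $O(1/k)$ in every $C^m$. The Hessian there is nonnegative, and its kernel consists exactly of the Killing potentials.

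(b) Suppose $S(\omega)$ is constant. If $(M,L)$ is asymptotically Chow polystable, then $\mathcal Q_k$ has a critical point for all large $k$. Otherwise it has one for only finitely many $k\geq 1$.

(c) Any critical metric with $\kappa\le k$ satisfies $\|S-\bar S\|_{L^2}\le C(n)\,\kappa^2k^{-1}\mathrm{Vol}(M)^{1/2}$. Hence, if critical metrics with $\kappa=o(\sqrt k)$ exist along a sequence $k\to\infty$, then $(M,L)$ is K-semistable.

Theorem 1 combines the Bismut–Freed theorem with the equivariant method of [DH] and [Fr]. The main new content is in Theorems 2–4.

## 2. The universal curvature

Forms and bundles on $\mathcal J$ are understood through their pullbacks to smooth finite-dimensional families. The Cayley transform centred at any point identifies $\mathcal J$ biholomorphically with a convex open subset of a complex Fréchet space. In Sections 2–5, constants depend only on $n$.

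### Almost Kähler identities

Put $\eta=\frac12J\nabla J$ and $D=\nabla-\eta$. The connection $D$ preserves $g$ and $J$. We use the following standard consequences of $d\omega=0$.

The tensor $\eta(X,Y,Z)=g(\eta_XY,Z)$ is skew in $Y,Z$, has type $(3,0)+(0,3)$, and has zero cyclic sum. It vanishes identically exactly when $J$ is integrable. By type, all its traces vanish, so we may integrate by parts with $D$. The torsion of $D$ has no $(1,1)$-part.

Since $\omega$ is harmonic and has constant length, the Weitzenböck formula gives the pointwise bound
$$|\eta|^2\le C|R|. \tag{3}$$

### The connection over $\mathcal J\times M$

On the pullback of $TM$, let $\boldsymbol\nabla$ equal $\nabla$ along $M$ and $\partial_h+\frac12h$ along $h\in T\mathcal J$. This is the vertical Levi-Civita connection of families index theory. Its curvature is
$$\mathbf R(X,Y)=R(X,Y),\qquad \mathbf R(h,h')=-\tfrac14[h,h'],\qquad \mathbf R(h,X)=\Gamma^h_X,$$
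where
$$2g(\Gamma^h_XY,Z)=(\nabla_Yh)(X,Z)-(\nabla_Zh)(X,Y).$$
Indeed, the form $\theta=\frac12g^{-1}d_{\mathcal J}g$ satisfies $d_{\mathcal J}\theta=-2\theta\wedge\theta$, which gives $\mathbf R(h,h')$. Also $\mathbf R(h,X)=\dot\nabla_X-\frac12\nabla_Xh$, and the usual formula for $\dot\nabla$ gives $\Gamma^h$.

We have $\boldsymbol\nabla_hJ=Jh+\frac12[h,J]=0$. So $\mathbf D=\boldsymbol\nabla-\eta$ is unitary, where $\eta$ is zero on $T\mathcal J$. Moreover
$$\mathbf R=\mathbf R^{\mathbf D}+\eta\wedge\eta+d^{\mathbf D}\eta. \tag{4}$$
The first two terms commute with $J$ and the last anticommutes with $J$. By (3), the curvature of $D$ is $O(\kappa)$.

Let $\boldsymbol\rho=i\operatorname{tr}_{\mathbb C}\mathbf R^{\mathbf D}=\frac12\operatorname{tr}(J\mathbf R^{\mathbf D})$. Its restriction to $M$ is the Hermitian Ricci form $\rho=O(\kappa)$. Its other components are
$$\boldsymbol\rho(h,h')=-\tfrac18\operatorname{tr}(J[h,h']),\qquad \alpha^h(X):=\boldsymbol\rho(h,X)=\tfrac12\operatorname{tr}(J\Gamma^h_X).$$

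### Components

Take a unitary frame $Z_a$ of $T^{1,0}M$ and sum over repeated indices. Write $h=u+\bar u$, where $u=(u_{ab})$ is a symmetric tensor of type $(2,0)$. Then $Jh=-iu+i\bar u$. So $u$ is a $(0,1)$-vector on $\mathcal J$, and every 2-form satisfies $\Omega(h,Jh)=2i\,\Omega(u,\bar u)$.

Define
$$(\delta u)_a=D_{\bar b}u_{ab},\qquad(\nu u)_{\bar a}=\eta_{\bar b\bar c\bar a}u_{bc},\qquad|\partial u|^2=\tfrac12\sum|D_bu_{ac}-D_cu_{ab}|^2 .$$

Up to symmetry, the only nonzero components of $\nabla u$ are $D_bu_{ac}$, $D_{\bar b}u_{ac}$, and $(\nabla_{\bar b}u)_{\bar ac}=-\eta_{\bar b\bar a\bar l}u_{lc}$. With $\Gamma_{abc}=g(\Gamma_{Z_a}Z_b,Z_c)$, this gives
$$\begin{gathered}
2\Gamma^u_{abc}=D_bu_{ac}-D_cu_{ab},\qquad 2\Gamma^u_{a\bar bc}=D_{\bar b}u_{ac},\qquad 2\Gamma^u_{a\bar b\bar c}=\eta_{\bar l\bar b\bar c}u_{la},\\
2\Gamma^u_{\bar a\bar bc}=-\eta_{\bar b\bar a\bar l}u_{lc},\qquad \Gamma^u_{\bar abc}=\Gamma^u_{\bar a\bar b\bar c}=0 .
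\end{gathered}\tag{5}$$
The third formula uses the cyclic identity.

For skew endomorphisms $P,Q$,
$$\operatorname{tr}(PQ)=2P_{\bar bc}Q_{\bar cb}-P_{bc}Q_{\bar b\bar c}-P_{\bar b\bar c}Q_{bc}.$$
Therefore, if $v$ is another symmetric $(2,0)$-tensor,
$$\alpha^u_a=-\tfrac i2(\delta u)_a,\qquad\alpha^u_{\bar a}=-\tfrac i2(\nu u)_{\bar a},\qquad \operatorname{tr}(\Gamma^u_a\Gamma^v_{\bar a})=-\tfrac12(\nu D_{\bar b}u)_{\bar a}v_{ab}. \tag{6}$$

By (4), the part of $\Gamma^h_X$ anticommuting with $J$ is $\mathbf D_h(\eta_X)=(\mathbf D_h\eta)_X+\frac12\eta_{hX}$. As an endomorphism, $u$ maps $T^{1,0}$ to $T^{0,1}$ and kills $T^{0,1}$. Hence
$$(\mathbf D_u\eta)_{abc}=\tfrac12(D_bu_{ac}-D_cu_{ab}),\qquad(\mathbf D_u\eta)_{\bar a\bar b\bar c}=0. \tag{7}$$
In particular, the Zariski tangent space of $\mathcal J_{int}=\{\eta=0\}$ is $\{\partial u=0\}$.

## 3. Proof of Theorem 1

### The forms

Let $T_j$ be the degree $j$ part of the invariant power series
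$$T(R,\rho)=e^{\rho/2}\,{\det}^{1/2}\frac{R/2}{\sin(R/2)}$$
on $\mathfrak{so}(2n)\oplus\mathbb R$. Thus $T_1=\frac12\rho$ and $T_2=\frac18\rho^2+\frac1{48}\operatorname{tr}R^2$. For $R\in\mathfrak u(n)$ and $\rho=i\operatorname{tr}_{\mathbb C}R$, the series equals $\mathrm{Td}(iR)$, where $\mathrm{Td}(A)=\det\frac{A}{1-e^{-A}}$.

Put $\mathbf F=(\mathbf R,\boldsymbol\rho)$, $F=(R,\rho)$ and $F^h=(\Gamma^h,\alpha^h)$. Define $\Omega_j=\int_MT_j(\mathbf F)\wedge\omega^{[n+1-j]}$. Writing primes for derivatives of the polynomial $T_j$,
$$\Omega_j(h,h')=\int_M\Big(T_j'(F)[\mathbf F(h,h')]-T_j''(F)[F^h,F^{h'}]\Big)\wedge\omega^{[n+1-j]}. \tag{8}$$
In particular $\Omega_0=0$ and $\Omega_1(h,h')=-\frac18\int\operatorname{tr}(Jhh')$.

### The moment maps

A function $f$ acts on $\mathcal J\times M$ by the vector field $Y=(\hat f,X_f)$. For any invariant connection, the *moment* $\mathcal L_Y-\nabla_Y$ has covariant derivative equal to the contraction of the curvature with $Y$ [BGV, §7.1].

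The tangent vector $\hat f$ corresponds to $h=-2(\nabla X_f)^{sym}$. So the moment of $\boldsymbol\nabla$ is
$$Z\mapsto[X_f,Z]-\nabla_{X_f}Z+(\nabla X_f)^{sym}Z=-(\nabla X_f)^{skew}Z.$$
The moment of $\mathbf D$ differs from this by $\eta_{X_f}$. Applying $\frac12\operatorname{tr}(J\,\cdot)$ to it gives $-\frac12\operatorname{div}(JX_f)=-\Delta f$, where $\Delta=\frac12\operatorname{div}\operatorname{grad}$.

Put $m_f=(-(\nabla X_f)^{skew},-\Delta f)$. Then $T_j(\mathbf F+m_f)\wedge(\omega+f)^{[n+1-j]}$ is annihilated by $d-\iota_Y$. Its integral over $M$ is $\Omega_j+\langle\mu_j,f\rangle$, where
$$\langle\mu_j,f\rangle=\int_M f\,T_j(F)\wedge\omega^{[n-j]}+T_j'(F)[m_f]\wedge\omega^{[n+1-j]}. \tag{9}$$
Integration by parts defines the smooth function $\mu_j$. We obtain $d\Omega_j=0$ and $d\langle\mu_j,f\rangle=\iota_{\hat f}\Omega_j$. Equivariance follows from naturality.

### Comparison with Eum's objects

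For integrable $J$, the endomorphism $-(\nabla X_f)^{skew}$ acts on $T^{1,0}M$ as $iHf$, where $Hf=g^{-1}\partial\bar\partial f$. So (9) becomes
$$\langle\mu_j,f\rangle=\int_M f\,\mathrm{Td}_j(iR)\wedge\omega^{[n-j]}-\mathrm{Td}_j'(iR)[Hf]\wedge\omega^{[n+1-j]}. \tag{10}$$
This is the coefficient in (1) given by the anomaly formula [BGS, III, Theorem 1.23], as computed in [E1, §3.1].

On a holomorphic family in $\mathcal J_{int}$, the connection $\boldsymbol\nabla=\mathbf D$ is the Chern connection of the relative tangent bundle [BGS, II, §1]. So the forms $\Omega_j$ also agree with Eum's.

### The determinant line

The connections $\boldsymbol\nabla$, $\det\mathbf D$ and $\nabla^L$ determine a Clifford connection on $\Lambda^{0,\bullet}\otimes L^k$ over $\mathcal J\times M$. Its twisting curvature is $-i(\frac12\boldsymbol\rho+k\omega)$. Let $\mathcal D^\pm$ be the fibrewise Dirac operators, so that
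$$\lambda^{(k)}=(\det\ker\mathcal D^+)^{-1}\otimes\det\ker\mathcal D^-.$$

The Bismut–Freed theorem ([BF]; [BGV, §§9.7, 10.6]) provides a connection on this line bundle that is compatible with the Quillen metric and natural under base change and isomorphisms. Its curvature is
$$i(2\pi)^{-n}\Big[\int_MT(\mathbf F)e^{k\omega}\Big]^{(2)}=i(2\pi)^{-n}\Omega^{(k)}.$$
By naturality the connection is $\mathcal G$-invariant.

It remains to show that
$$c(f)=\mathcal L_f-\nabla^\lambda_{\hat f}-i(2\pi)^{-n}\langle\mu^{(k)},f\rangle$$
vanishes. This is an instance of Freed's formula [Fr], but there is a short direct proof.

The function $c(f)$ has zero differential, so it is constant on $\mathcal J$. It is linear in $f$. By equivariance it is unchanged when $f$ is composed with a Hamiltonian flow, so $c$ vanishes on Poisson brackets.

Poisson brackets span the functions of mean zero. Indeed, for such an $f$ we can write $f\omega^{[n]}=d(\gamma\wedge\omega^{[n-1]})$ with $\gamma$ a finite sum $\sum a_r\,db_r$.

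Finally, $f$ acts on sections of $L$ by $\nabla_{X_f}-if$. So $f=1$ acts on $\lambda^{(k)}$ by $ik\operatorname{ind}\mathcal D^+$. By (9) and the index theorem, this equals $i(2\pi)^{-n}\langle\mu^{(k)},1\rangle$. Hence $c=0$. ∎

## 4. Proof of Theorem 2

For a 2-form $\gamma$ on $M$ we have $\gamma\wedge\omega^{[n-1]}=-i\gamma_{a\bar a}\,\omega^{[n]}$. So (8) gives
$$\Omega_2(h,h')=\int_M\Big(\tfrac i4(\alpha^h\wedge\alpha^{h'})_{a\bar a}+\tfrac i{24}\operatorname{tr}(\Gamma^h\wedge\Gamma^{h'})_{a\bar a}+F*[h,h']\Big), \tag{11}$$
where $*$ is a universal bilinear contraction.

Assume $\kappa\le k$ and put $\mathcal N=k\|u\|^2+\|Du\|^2$. Write $A\approx B$ if $|A-B|\le C\sqrt{\kappa/k}\,\mathcal N$. Terms bounded by $\kappa\|u\|^2$ or by $\sqrt\kappa\,\|u\|\|Du\|$ are $\approx0$. Let $D'$ and $D''$ be the $(1,0)$ and $(0,1)$ parts of $D$.

**Step 1: Weitzenböck identities.** The torsion of $D$ has no $(1,1)$-part, so commuting $D_b$ with $D_{\bar c}$ costs only a curvature term of size $O(\kappa)$. Integrating by parts twice gives
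$$\|D'u\|^2\approx\|D''u\|^2,\qquad\int D_bu_{ac}\,\overline{D_cu_{ab}}\approx\|\delta u\|^2.$$
Since $|\partial u|^2=|D'u|^2-D_bu_{ac}\overline{D_cu_{ab}}$, we get
$$\|\partial u\|^2+\|\delta u\|^2\approx\|D''u\|^2\approx\tfrac12\|Du\|^2. \tag{12}$$

**Step 2: the forms $\Omega_j$.** First, $-\Omega_1(h,Jh)=\frac14\|u\|^2$.

Next, by (3) and (5), the components $\Gamma^u_{\bar a}$, $\alpha^u_{\bar a}$ and $\Gamma^u_{a\bar b\bar c}$ are $O(\sqrt\kappa\,|u|)$. Also $\operatorname{tr}(P\bar P)=-|P|^2$ for skew $P$. So (5), (6) and (11) give
$$\Omega_2(u,\bar u)\approx\tfrac i{16}\|\delta u\|^2-\tfrac i{48}\big(\|\partial u\|^2+\|D''u\|^2\big).$$
Multiplying by $-2i$ and using (12),
$$-\Omega_2(h,Jh)\approx\tfrac1{12}\big(\|\delta u\|^2-\|\partial u\|^2\big). \tag{13}$$

For $j\ge3$, formula (8) contains no derivatives of $F$. Hence
$$|\Omega_j(h,Jh)|\le C\big(\kappa^{j-1}\|u\|^2+\kappa^{j-2}\|Du\|^2\big),$$
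and so $k^{2-j}\Omega_j(h,Jh)\approx0$.

**Step 3: the correction.** We have $E=\int|\sigma|^2$, where $\sigma=\eta^{0,3}$. Take a holomorphic disc in $\mathcal J$, with coordinate $z$, such that $\partial_{\bar z}=u$ at the origin. By (7), $\mathbf D_{\bar z}\sigma=0$ along the disc. So at each point of $M$,
$$\partial_z\partial_{\bar z}|\sigma|^2=|\mathbf D_z\sigma|^2+\langle[\mathbf D_{\bar z},\mathbf D_z]\sigma,\sigma\rangle=\tfrac12|\partial u|^2+O(|\eta|^2|u|^2).$$
Here we used (7) again, together with $\mathbf R^{\mathbf D}(u,\bar u)=-\frac14[u,\bar u]$. It follows that
$$dd^cE(h,Jh)=2\,\partial_z\partial_{\bar z}E=\|\partial u\|^2+O\Big(\int|\eta|^2|u|^2\Big). \tag{14}$$

**Step 4: conclusion.** Adding these estimates,
$$-k^{1-n}\widetilde\Omega^{(k)}(h,Jh)\approx\tfrac k4\|u\|^2+\tfrac1{12}\big(\|\delta u\|^2+\|\partial u\|^2\big)\approx\tfrac k4\|u\|^2+\tfrac1{24}\|Du\|^2 .$$
Now $\|h\|^2=2\|u\|^2$ and $\|\nabla h\|^2\approx2\|Du\|^2$. Taking $C_n$ large gives the stated estimate.

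At integrable $J$ we have $dE=0$, so $\widetilde\mu^{(k)}=\mu^{(k)}$. By (14), $dd^cE$ vanishes on the complex subspace $\{\partial u=0\}$.

It remains to check that each $\Omega_j$ has type $(1,1)$ at integrable $J$. For $(0,1)$-vectors $u,v$ we have $[u,v]=0$, so $\mathbf F(u,v)=0$. By (5), $F^u$ and $F^v$ are $(1,0)$-forms on $M$, while $F$ has type $(1,1)$. The integrand of (8) therefore has type $(n+1,n-1)$ and vanishes. ∎

### Sharpness

*The correction is needed for $n\ge2$.* Take a real function $\phi$ and a nonzero tensor $w$ supported where $d\phi\ne0$, with $\phi_{\bar b}w_{ab}=0$. For $u=e^{it\phi}w$, the norms $\|u\|$ and $\|\delta u\|$ stay bounded as $t\to\infty$, while $\|Du\|\to\infty$. By (12) and (13), the uncorrected $-\Omega^{(k)}(h,Jh)$ is then negative for large $t$, whenever $\kappa/k$ is small.

*The threshold must be linear in $\kappa$.* Let $M$ be the product of a flat torus and a curve of genus $p\geq2$, with area $2\pi$ and constant curvature $S=2-2p$. Let $u$ be a holomorphic quadratic differential on the curve. Then $\alpha^u=0$ and $\partial u=0$. On a two-parameter deformation of the curve, $T_2(\mathbf F)=\boldsymbol\rho^2/12$ and $T_j(\mathbf F)=0$ for $j\ge3$. Hence
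$$-\widetilde\Omega^{(k)}(h,Jh)=\tfrac18k^{n-1}\big(k+\tfrac S3\big)\|h\|^2,$$
which is negative for $0<k<|S|/3$.

## 5. Proof of Theorem 3

Let $u,v$ be $(0,1)$-vectors at an arbitrary $J$. Since $[u,v]=0$, formulas (6) and (11) give the exact identity
$$\Omega_2(u,v)=-\frac i{48}\int_M\big(B(u,v)-B(v,u)\big), \tag{15}$$
where
$$B(u,v)=3(\delta u)_a(\nu v)_{\bar a}+(\nu D_{\bar b}u)_{\bar a}v_{ab}.$$

### Part (a)

If $\eta=0$, then (15) vanishes. Conversely, suppose that (15) vanishes for all $u,v$. For any function $\phi$ and any $w$,
$$0=\Omega_2(\phi w,w)=-\frac i{12}\int_M\phi_{\bar b}\,w_{ab}\,(\nu w)_{\bar a}.$$
Multiplying $w$ by cutoff functions shows that the integrand vanishes pointwise. Since $\phi$ is arbitrary, $w_{ab}(\nu w)_{\bar a}=0$.

So $\nu w=0$ wherever the matrix $w$ is invertible. By density $\nu=0$. This says that $\eta$ is skew in its first two arguments, hence totally skew. Its cyclic sum is zero, so $\eta=0$.

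### Part (b)

Write $\hat f=u+\bar u$ and $\hat f'=v+\bar v$. By the moment map equation, the difference of the two sides of (2) for $\mu^{(k)}$ is
$$\mathcal A_J(f,f')=\Omega^{(k)}(\hat f',J\hat f)-\Omega^{(k)}(\hat f,J\hat f')=-4\operatorname{Im}\Omega^{(k)}(u,v).$$
It is the same for $\widetilde\mu^{(k)}$, because $dd^cE$ has type $(1,1)$.

We first find one $J$ with $\mathcal A_J\neq0$. Choose a Darboux ball $U$, with $\omega=i\sum dz_a\wedge d\bar z_a$, and choose $J_0$ standard on $U$. Choose $f,f'$ supported in $U$ such that, on a smaller ball $U'$,
$$f=|z_1|^4,\qquad f'=\operatorname{Re}z_2^2.$$
At $J_0$ we have $u_{ab}=-2if_{ab}$ and $v_{ab}=-2if'_{ab}$. On $U'$ the only nonzero components are $u_{11}=-4i\bar z_1^2$ and $v_{22}=-2i$.

Let $\chi\in C_c^\infty(U')$ be real, with $\int\chi\ne0$. Let $J_t$ be a path, equal to $J_0$ outside $U'$, with initial velocity $w+\bar w$, where the only nonzero component of $w$ is $w_{22}=\chi$. By (7), $\dot\eta_{\bar2\bar2\bar1}=-\frac12\partial_{\bar1}\chi$.

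The integrand of (15) is supported in $U$ and is linear in $\eta$, which vanishes there at $t=0$. So its derivative at $t=0$ is obtained by replacing $\eta$ with $\dot\eta$. On $U'$, the tensor $v$ is parallel and $\partial_{\bar2}u=0$. Only the first term of $B(u,v)$ survives, and
$$\frac d{dt}\Big|_{0}\Omega_2(u,v)=-\frac i{48}\int24\,\bar z_1\,\partial_{\bar1}\chi=\frac i2\int\chi .$$

For $j\ge3$, the integrand $T''_j(F)[F^u,F^v]$ contains a factor $F$, so it vanishes on $U\setminus U'$. On $U'$ both $F$ and $F^v$ are $O(t)$. Thus $\Omega_j(u,v)=O(t^2)$. Also $\Omega_1(u,v)=0$. Hence
$$\mathcal A_{J_t}(f,f')=-2t\,k^{n-1}\int\chi+O(t^2),$$
and there is a point $J_*$ with $\mathcal A_{J_*}(f,f')\ne0$.

The set $\{J:\mathcal A_J(f,f')\ne0\}$ is open. Join any $J$ to $J_*$ by a segment in a Cayley chart. Along the segment, $\mathcal A(f,f')$ is real-analytic and not identically zero, so its zeros are isolated. The set is therefore dense.

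### Part (c)

A *natural local counterterm* is a finite sum $\beta=\sum_{j\ge1}k^{n+1-j}\beta_j$ of the following kind. Each $\beta_j(h)$ is the integral of a universal linear combination of complete contractions, using $g$ and $J$, of $h$ with products of $\eta$, $R$ and their $D$-derivatives. Each product has total order $2j-2$, where $\eta$ and $D$ have order one and $R$ has order two. This order is forced by invariance under $(\omega,k)\mapsto(t\omega,k/t)$.

In a unitary frame, every contraction pairs a barred index with an unbarred one. So the tensor contracted with $u$ must have exactly two more barred than unbarred indices. This gives $\beta_1=0$. In order two there are three candidates.

* For $\eta\otimes\eta$, the excess of barred indices is $0$ or $\pm6$, so it cannot occur.
* For $D\eta$, only the component $D_l\eta_{\bar a\bar b\bar c}$ can occur.
* For $R$, only $R_{l\bar a\bar b\bar c}$ can occur, up to the curvature symmetries. By (4) it equals $D_l\eta_{\bar a\bar b\bar c}$.

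Since $u$ is symmetric and $\eta$ is skew in its last two indices, the only contraction up to sign is $(D_b\eta_{\bar a\bar b\bar c})u_{ac}$. On the other hand, (7) gives
$$dE(u)=\int\eta_{\bar a\bar b\bar c}\,D_bu_{ac}=-\int(D_b\eta_{\bar a\bar b\bar c})\,u_{ac}.$$
So $\beta_2^{0,1}$ is a constant multiple of $\bar\partial E$, and $(d\beta_2)^{0,2}=0$.

Thus (a) is unchanged. The modified $\mathcal A_J(f,f')$ is a Laurent polynomial in $k$ whose coefficient of $k^{n-1}$ is unchanged. That coefficient is nonzero at $J_t$ for small $t\neq0$. So the density argument in (b) applies for all but finitely many $k$. ∎

## 6. Proof of Theorem 4

Fix an integrable $J$ and put $\epsilon=1/k$. By (10), $\mu_j=t_j-H^*\ell_j$, where $t_j$ and $\ell_j$ are homogeneous polynomials in $R$ of degrees $j$ and $j-1$. The first terms are $\mu_0=1$, $\mu_1=\frac12S$ and $\mu_2=t_2-\frac16\Delta S$ [E1, §3.1 and Appendix A]. Therefore
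$$N_\epsilon:=2k^{-n}\big(\mu^{(k)}-k^{n+1}\big)=\big(1-\tfrac\epsilon3\Delta\big)S+\epsilon\,p_\epsilon+\epsilon^2H^*q_\epsilon, \tag{16}$$
where $p_\epsilon=2\sum_{j\ge2}\epsilon^{j-2}t_j$ and $q_\epsilon=-2\sum_{j\ge3}\epsilon^{j-3}\ell_j$.

This is a sixth-order perturbation of a fourth-order operator. Applying the resolvent $P=(1-\frac\epsilon3\Delta)^{-1}$ will turn it into a regular perturbation.

### Part (c)

On a compact Kähler manifold, $\|H\psi\|_{L^2}=\|\Delta\psi\|_{L^2}$. So, as operators on $L^2$,
$$\|P\|\le1,\qquad\|PH^*\|=\|HP\|=\|\Delta P\|\le3/\epsilon.$$
If $N_\epsilon$ is constant, applying $P$ to (16) gives
$$\|S-\bar S\|\le\epsilon\|p_\epsilon\|+3\epsilon\|q_\epsilon\|.$$
When $\kappa\le k$ we have $|p_\epsilon|+|q_\epsilon|\le C(n)\kappa^2$, which proves the estimate. By Donaldson's theorem [Do2], $\inf\|S-\bar S\|_{L^2}=0$ implies K-semistability.

### Part (a)

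**Step 1: the unperturbed problem.** We use the framework of LeBrun and Simanca [LS]; see also [Sz, Ch. 4]. Let $K$ be a maximal torus of Hamiltonian isometries of $\omega$. Let $\mathfrak k$ be the space of its Hamiltonians, including the constants. Since $\omega$ is extremal, $S(\omega)\in\mathfrak k$.

For $\xi\in\mathfrak k$ and $K$-invariant $\varphi$, the corresponding Hamiltonian for $\omega_\varphi$ is
$$\theta_\varphi(\xi)=\xi+\tfrac12g(d\xi,d\varphi).$$
Let $W^r$ be the $K$-invariant $L^2$ Sobolev space of order $r$, and fix $s\ge n+4$. Consider, near $(0,S(\omega))$, the map
$$G_0:(W^{s+4}\cap\mathfrak k^\perp)\times\mathfrak k\to W^s,\qquad G_0(\varphi,\xi)=S(\omega_\varphi)-\theta_\varphi(\xi).$$
It vanishes at $(0,S(\omega))$. Its derivative there is $(\psi,\zeta)\mapsto-\mathbb L\psi-\zeta$, where $\mathbb L$ is the Lichnerowicz operator. On invariant functions, $\mathbb L$ is real, self-adjoint and elliptic, with kernel $\mathfrak k$. So this derivative is an isomorphism, which we call $\Lambda$.

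**Step 2: uniform resolvent bounds.** Let $r\in\{s-2,s\}$. By the spectral theorem,
$$\|P_0\|_{W^r\to W^r}+\epsilon\|P_0\|_{W^r\to W^{r+2}}\le C$$
uniformly for $0<\epsilon\le1$.

The map $\varphi\mapsto\Delta_\varphi$ is smooth from a neighbourhood of $0$ in $W^{s+4}$ to the bounded operators $W^{r+2}\to W^r$. Moreover
$$P_\varphi=P_0\big(1-\tfrac\epsilon3(\Delta_\varphi-\Delta_0)P_0\big)^{-1}.$$
By the Neumann series, $P_\varphi$ and its derivative in $\varphi$ satisfy the same bounds as $P_0$, on a ball whose radius is independent of $\epsilon$.

**Step 3: solving modulo $\mathfrak k$.** We have $P\theta=\theta+\frac\epsilon3P\Delta\theta$. So the equation $N_\epsilon(\omega_\varphi)=\theta_\varphi(\xi)$ is equivalent to
$$G_\epsilon:=G_0+\epsilon\Big[P_\varphi p_\epsilon+\epsilon P_\varphi H_\varphi^*q_\epsilon-\tfrac13P_\varphi\Delta_\varphi\theta_\varphi(\xi)\Big]=0 .$$
Here $p_\epsilon$ and $\Delta_\varphi\theta_\varphi(\xi)$ lie in $W^s$, and $H^*_\varphi q_\epsilon$ lies in $W^{s-2}$. All three are smooth in $(\varphi,\xi)$ and polynomial in $\epsilon$. By Step 2, the bracket is bounded in $C^1$ as a map into $W^s$, uniformly in $\epsilon$.

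For small $\epsilon$, the map $x\mapsto x-\Lambda^{-1}G_\epsilon(x)$ is therefore a contraction of a fixed small ball. Its fixed point $(\varphi_k,\xi_k)$ lies within $O(\epsilon)$ of $(0,S(\omega))$.

We have $\varphi_k\in C^7$, with uniformly bounded curvature. The sixth-order part of the linearization of (16) at $\varphi_k$ is $\frac\epsilon3\Delta^3+O(\epsilon^2)$. It is elliptic for small $\epsilon$, so $\varphi_k$ is smooth. Repeating the construction with larger $s$, and using uniqueness of the fixed point, gives $\varphi_k=O(1/k)$ in every $C^m$.

**Step 4: the obstruction.** Let $f$ be a Killing potential for $\omega$, and let $\tau_t$ be the holomorphic flow of $JX_f$. The functional $\mathcal Q_k$ depends only on the Kähler form, and its differential is invariant under $\tau_t^*$. Hence
$$w_k(f)=\frac d{dt}\Big|_0\mathcal Q_k(\tau_t^*\omega')$$
is independent of the Kähler form $\omega'\in[\omega]$. It vanishes if $\mathcal Q_k$ has a critical point.

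Take $\omega'=\omega$ and $f$ of mean zero. Since $\mathcal L_{JX_f}\omega=2i\partial\bar\partial f$, we get $w_k(f)=-2\langle\mu^{(k)},f\rangle$. Now $\hat f$ vanishes at $J$, and the higher cohomology of $L^k$ vanishes for large $k$. So Theorem 1 gives
$$\operatorname{tr}\big(\mathcal L_f\mid H^0(M,L^k)\big)=-i(2\pi)^{-n}\langle\mu^{(k)},f\rangle .$$
The trace condition is therefore equivalent to $w_k=0$, and it is necessary.

Conversely, take $\omega'=\omega_{\varphi_k}$. There $\mu^{(k)}-\bar\mu^{(k)}=\frac12k^n(\theta-\bar\theta)$, where $\theta=\theta_{\varphi_k}(\xi_k)$. Hence
$$w_k(\xi_k)=-k^n\|\theta-\bar\theta\|^2_{L^2(\omega_{\varphi_k})}.$$
If $w_k=0$, then $\theta$ is constant and $\varphi_k$ is critical.

**Step 5: the Hessian.** Take the critical metric $\omega'$ as the symplectic form, and let $\omega_t=\omega'+2t\,i\partial\bar\partial f$. By Moser's argument, $(\omega_t,J)$ is isomorphic to $(\omega',J_t)$ with $\dot J_0=-\mathcal L_{JX_f}J=J\hat f$. Since $\mu^{(k)}(\omega')$ is constant,
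$$\frac{d^2}{dt^2}\Big|_0\mathcal Q_k(\omega_t)=-2\,d\langle\mu^{(k)},f\rangle(J\hat f)=-2\,\Omega^{(k)}(\hat f,J\hat f).$$
The curvature of $\omega_{\varphi_k}$ is bounded independently of $k$, and $\hat f$ is tangent to $\mathcal J_{int}$. By Theorem 2, for large $k$ the right side is nonnegative and vanishes exactly when $\hat f=0$, that is, when $f$ is a Killing potential.

### Part (b)

Let $f$ be a Killing potential of mean zero. For $1\le j\le n$, formula (10) is, up to a nonzero constant, Futaki's invariant $\mathcal F_{\mathrm{Td}_j}$ [Fu1].

Also $\langle\mu_{n+1},f\rangle=0$. This follows from Theorem 1 with $k=0$, because a connected group of Kähler isometries acts trivially on $H^{0,\bullet}(M)$.

By the Matsushima–Lichnerowicz theorem, the Killing potentials span over $\mathbb C$ all holomorphic vector fields that lift to $L$. So $w_k=0$ for all $k$ if all the $\mathcal F_{\mathrm{Td}_j}$ vanish. Otherwise $w_k=0$ for only finitely many $k$, since $w_k$ is polynomial in $k$.

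By the theorems of Futaki [Fu1] and Mabuchi [Ma], a polarized manifold with a constant scalar curvature Kähler metric is asymptotically Chow polystable if and only if all the $\mathcal F_{\mathrm{Td}_j}$ vanish. Part (b) now follows from part (a). ∎

## References

[BF] J.-M. Bismut, D. Freed, *The analysis of elliptic families I, II*, Comm. Math. Phys. 106 and 107 (1986).

[BGS] J.-M. Bismut, H. Gillet, C. Soulé, *Analytic torsion and holomorphic determinant bundles I–III*, Comm. Math. Phys. 115 (1988).

[BGV] N. Berline, E. Getzler, M. Vergne, *Heat Kernels and Dirac Operators*, Springer, 2004.

[De] R. Dervan, *Stability conditions for polarised varieties*, arXiv:2103.03177.

[DH] R. Dervan, M. Hallam, *The universal structure of moment maps in complex geometry*, arXiv:2304.01149.

[Do1] S. Donaldson, *Remarks on gauge theory, complex geometry and 4-manifold topology*, Fields Medallists' Lectures, 1997.

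[Do2] S. Donaldson, *Lower bounds on the Calabi functional*, J. Differential Geom. 70 (2005).

[E1] K. Eum, *Asymptotic expansion of the variation of the Quillen metric and its moment map interpretation*, arXiv:2510.25456.

[E2] K. Eum, *Partition functions of determinantal point processes on polarized Kähler manifolds*, arXiv:2503.01524.

[Fj] A. Fujiki, *Moduli space of polarized algebraic manifolds and Kähler metrics*, Sugaku Expositions 5 (1992).

[Fr] D. Freed, *On equivariant Chern–Weil forms and determinant lines*, arXiv:1606.01129.

[FU] T. Foth, A. Uribe, *The manifold of compatible almost complex structures and geometric quantization*, Comm. Math. Phys. 274 (2007).

[Fu1] A. Futaki, *Asymptotic Chow semi-stability and integral invariants*, Internat. J. Math. 15 (2004).

[Fu2] A. Futaki, *Harmonic total Chern forms and stability*, arXiv:math/0603706.

[LS] C. LeBrun, S. Simanca, *Extremal Kähler metrics and complex deformation theory*, Geom. Funct. Anal. 4 (1994).

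[Ma] T. Mabuchi, *An energy-theoretic approach to the Hitchin–Kobayashi correspondence for manifolds, I*, Invent. Math. 159 (2005).

[Sz] G. Székelyhidi, *An Introduction to Extremal Kähler Metrics*, AMS, 2014.
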